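\documentclass[11pt,reqno]{article}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\remark}{\medskip\noindent{\bf Remark.}\ \ }
\newcommand{\qed}{{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\id}{\mathit{id}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Random erasures in frame expansions:\\ a short proof by size biasing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A signal encoded with a redundant frame can survive the loss of most of its
coefficients. R.~Vershynin proved that, for every uniform tight frame in
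$\R^n$, about $n \log n$ random coefficients suffice for an accurate linear
reconstruction, with a subgaussian bound on the probability of failure.
We give a short, self-contained proof of this theorem with explicit constants.
It rests on one observation: for a unit vector $x$, adding
$\theta\, x \otimes x$ to a symmetric operator $A$ multiplies $\ip{e^A x}{x}$
by a number between $1$ and $e^\theta$. With this, the size-bias proof of the
scalar Chernoff bound applies directly to random parts of a frame. The only
tools are the spectral theorem, one-variable calculus, and the inequalities
of Jensen and Markov for numbers.
\end{abstract}

\section{Introduction}

A frame describes a vector by more coefficients than the dimension requires.
V.~Goyal, J.~Kova\v{c}evi\'c and J.~Kelner \cite{GKK} proposed to use this
redundancy against packet losses in networks. The sender expands a source
$x \in \R^n$ in a frame of $m$ vectors and transmits each coefficient
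separately. A random part of the coefficients arrives, $k$ of them on average,
and the receiver forms a linear approximation $\widehat{x}$ from that part.
This raises the following question.

\begin{quote}
{\em How large must $k$ be for $\widehat{x}$ to be close to $x$ with high
probability, whatever the frame and the source?}
\end{quote}

If the frame consists of many copies of an orthonormal basis, the receiver has
to collect every basis vector, which takes about $n \log n$ coefficients.
R.~Vershynin \cite{V} showed that no uniform tight frame requires more.

\begin{theorem}[R.~Vershynin]\label{main}
Let $n \ge 2$ and $0 < \e < 1$, and suppose that $k \ge C(\e)\, n \log n$.
Then for every uniform tight frame in $\R^n$, with probability at least
$1-\e$, the linear reconstruction satisfies
$\|x - \widehat{x}\| \le \e \|x\|$ for all $x \in \R^n$.
\end{theorem}

The full result of \cite{V} specifies the dependence on $\e$ and has a
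subgaussian tail. It is Theorem~\ref{main full} below, and our purpose is to
give a simpler proof of it.

The proof in \cite{V} follows M.~Rudelson \cite{R}. It combines symmetrization,
the noncommutative Khinchine inequality \cite{LP}, a self-bounding estimate for
moments, and Bernstein's inequality for the number of received coefficients.
Other routes have been found since. R.~Ahlswede and A.~Winter \cite{AW}
introduced the expected trace of the exponential into such problems and bounded
it with the Golden--Thompson inequality; R.~Oliveira \cite{O} obtained
Rudelson's estimate in this way. The matrix Chernoff inequality of J.~Tropp
\cite{T1} gives the theorem quickly, but rests on Lieb's concavity theorem.
There are also direct proofs of matrix Khinchine inequalities, by trace
inequalities \cite{T2} and by operators on Fock spaces \cite{BKNPW}, which can
serve as the first step of Rudelson's scheme.

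The simplest self-contained route known to us, and the closest to ours, is that
of L.~Mackey, M.~Jordan, R.~Chen, B.~Farrell and J.~Tropp
\cite[Theorem~4.1]{MJCFT}, who adapted a method of S.~Chatterjee \cite{C}.
They construct an exchangeable pair and derive a mean value trace inequality
from the generalized Klein inequality. This bounds the derivative of the
expected trace exponential in terms of a matrix conditional variance, which is
in turn compared with the random matrix itself.

We keep their idea of differentiating the expected trace exponential $\Phi$,
but need none of these steps. For a random part of a tight frame, both
$\Phi'(\theta)$ and $\frac kn \Phi(\theta)$ are sums over the frame vectors.
Corresponding terms differ only in whether one vector is forced into the
random set, and Lemma~\ref{rank one} shows that this changes a term by a factor
between $1$ and $e^\theta$. One integration then gives both tails.

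For scalar random variables, this is the method of bounded size-bias couplings
of S.~Ghosh and L.~Goldstein \cite{GG}, in the sharp form due to R.~Arratia and
P.~Baxendale \cite{AB}. Stein's method was also applied to randomly weighted
sums of positive matrices in \cite{T3}, together with Stahl's theorem \cite{S}.
Our contribution is the proof: the estimates we obtain also follow from
\cite{T1}, and the methods listed above cover more general random matrices.

Section~\ref{s:frames} describes the random model and states the theorem in
full. Section~\ref{s:rank one} proves the lemma on rank-one perturbations,
and Section~\ref{s:proof} deduces the theorem from it. No cited result is used
in the proof.

\section{Tight frames and their random subsets}\label{s:frames}

For $x \in \R^n$, write $x \otimes x$ for the operator
$z \mapsto \ip{x}{z}\, x$. Unit vectors $x_1, \ldots, x_m \in \R^n$ form a
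{\em uniform tight frame} if $\sum_i \ip{x_i}{z}^2$ is a constant multiple of
$\|z\|^2$. Taking traces identifies the constant, so this condition reads
\begin{equation}\label{frame}
\sum_{i=1}^m x_i \otimes x_i = \frac{m}{n}\, \id .
\end{equation}

Fix $0 < k < m$. A {\em random subset of average size $k$} is a set
$\s \subset \{1, \ldots, m\}$ that contains each index independently with
probability $k/m$. Having received the coefficients $\ip{x_i}{x}$, $i \in \s$,
the receiver computes
\begin{equation}\label{xhat}
\widehat{x} = R_\s x, \qquad \text{where} \quad
R_\s = \frac{n}{|\s|} \sum_{i \in \s} x_i \otimes x_i .
\end{equation}
We put $R_\emptyset = 0$, so that the loss of all coefficients counts as a
failure.

The second assertion below is Theorem~2.1 of \cite{V}, with its absolute
constants made explicit.

\begin{theorem}\label{main full}
Let $(x_i)_{i=1}^m$ be a uniform tight frame in $\R^n$, and let $\s$ be a
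random subset of average size $k$. Then
\begin{equation}\label{explicit}
\P \big\{ \| \id - R_\s \| > \rho \big\}
\le 2n \exp \Big( - \frac{\rho^2 k}{36\, n} \Big)
\qquad \text{for all $0 < \rho < 1$.}
\end{equation}
In particular, if $\e > 0$ and $k \ge 36\, (n/\e^2) \log (n/\e^2)$, then
\begin{equation}\label{subgaussian}
\P \big\{ \| \id - R_\s \| > \e t \big\} \le 16\, e^{-t^2}
\qquad \text{for all $0 < t < 1/\e$.}
\end{equation}
\end{theorem}

Since the estimate is in the operator norm, it controls all sources at once.
Taking $\rho = \e$ in \eqref{explicit} gives the following.

\begin{corollary}\label{main cor}
Let $0 < \e < 1$ and $k \ge 36\, (n/\e^2) \log (2n/\e)$. For every uniform
tight frame in $\R^n$, with probability at least $1 - \e$, the reconstruction
\eqref{xhat} satisfies
$$
\| x - \widehat{x} \| \le \e \|x\| \qquad \text{for all $x \in \R^n$.}
$$
\end{corollary}

For $n \ge 2$ we have $\log(2n/\e) \le (1 + \log_2(2/\e)) \log n$, so the
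corollary contains Theorem~\ref{main}.

\remark The mean error is small as well. The operator $R_\s$ is positive
semidefinite with trace at most $n$, so $\|\id - R_\s\| \le n$ always. Hence,
for $0<\e<1$, \eqref{explicit} with $\rho = \e/2$ gives
$\E \|\id - R_\s\| \le \e$ whenever $k \ge 144\,(n/\e^2)\log(4n^2/\e)$.

\section{Duhamel's formula and rank-one perturbations}\label{s:rank one}

The following lemma is the only place where we meet operators that do not
commute.

\begin{lemma}\label{rank one}
Let $A$ be a symmetric operator on $\R^n$, let $x$ be a unit vector, and let
$B = A + \theta\, x \otimes x$ with $\theta \in \R$. Then the ratio of the
positive numbers
$$
b = \ip{e^B x}{x} \qquad \text{and} \qquad a = \ip{e^A x}{x},
$$
namely $b/a$, lies between $1$ and $e^\theta$.
\end{lemma}

\proof
Exchanging $A$ and $B$ if necessary, we may assume that $\theta \ge 0$.
The function $g(s) = \ip{e^{sB} x}{e^{(1-s)A} x}$ satisfies $g(0) = a$,
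$g(1) = b$, and
$$
g'(s) = \ip{(B-A)\, e^{sB} x}{e^{(1-s)A} x}
      = \theta\, \ip{e^{sB} x}{x}\, \ip{e^{(1-s)A} x}{x}.
$$
Let $(u_j)$ be an orthonormal basis of eigenvectors of $B$, with eigenvalues
$\beta_j$. The weights $\ip{x}{u_j}^2$ sum to $1$, so for $0 \le s \le 1$ the
concavity of $y \mapsto y^s$ gives
$$
0 < \ip{e^{sB} x}{x} = \sum_j \ip{x}{u_j}^2 \big(e^{\beta_j}\big)^s \le b^s .
$$
Likewise $0 < \ip{e^{(1-s)A} x}{x} \le a^{1-s}$. Integrating $g'$, we get
$$
0 \le b - a \le \theta \int_0^1 b^s a^{1-s} \, ds .
$$
If $b = a$, we are done. Otherwise the integral equals $(b-a)/\log(b/a)$,
and therefore $\log (b/a) \le \theta$.
\qed

\remark The formula for $g'$ is Duhamel's formula, and bounding such integrals
by a logarithmic mean is a classical device in quantum statistical mechanics.
The statement of the lemma can also be read off from the much deeper theorem of
H.~Stahl \cite{S}. That theorem represents $\tr e^{A + \theta x \otimes x}$ as
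$\int_0^1 e^{\theta u}\, d\nu(u)$ with a positive measure $\nu$, and $b$ is the
derivative of this function of $\theta$.

\section{Proof of Theorem~\ref{main full}}\label{s:proof}

Put
$$
S_\s = \sum_{i \in \s} x_i \otimes x_i, \qquad
\mu = \frac{k}{n}, \qquad
\Phi(\theta) = \E \tr e^{\theta S_\s} \quad (\theta \in \R).
$$
All expectations are finite sums, $\Phi$ is positive, and $\Phi(0) = n$.

\paragraph{Size biasing}
The event $\{i \in \s\}$ has probability $k/m$. By independence, the
conditional law of $\s$ on this event is the law of $\s \cup \{i\}$. Hence
$$
\Phi'(\theta) = \E \tr \big( S_\s\, e^{\theta S_\s} \big)
= \E \sum_{i \in \s} \ip{e^{\theta S_\s} x_i}{x_i}
= \frac{k}{m} \sum_{i=1}^m \E \ip{e^{\theta S_{\s \cup \{i\}}} x_i}{x_i}.
$$
On the other hand, the frame identity \eqref{frame} gives
$$
\mu\, \Phi(\theta)
= \frac{k}{m} \sum_{i=1}^m \E \ip{e^{\theta S_\s} x_i}{x_i}.
$$
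The operator $S_{\s \cup \{i\}}$ is either $S_\s$ or $S_\s + x_i \otimes x_i$.
So, by Lemma~\ref{rank one}, the ratio of corresponding terms in these two sums
lies between $1$ and $e^\theta$. It follows that
$(\log \Phi)'(\theta) \le \mu e^\theta$ for $\theta \ge 0$, and
$(\log \Phi)'(\theta) \ge \mu e^\theta$ for $\theta \le 0$. Integrating from
$0$ in either direction, we obtain
\begin{equation}\label{mgf}
\Phi(\theta) \le n \exp \big( \mu (e^\theta - 1) \big)
\qquad \text{for all $\theta \in \R$.}
\end{equation}

\paragraph{From exponential moments to tails}
For $|\theta| \le 1$ we have $e^\theta - 1 - \theta \le \theta^2$, so
\eqref{mgf} yields
$\E \tr e^{\theta (S_\s - \mu\, \id)} \le n e^{\mu \theta^2}$.
Let $\eta = \rho/3$. If $S_\s$ has an eigenvalue outside the interval
$J = [(1-\eta)\mu, (1+\eta)\mu]$, then
$\tr e^{\theta (S_\s - \mu\, \id)} > e^{\mu \eta^2/2}$ for one of the two values
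$\theta = \pm \eta/2$. By Markov's inequality, this happens with probability
at most
\begin{equation}\label{tail}
2n\, e^{\mu \eta^2/4 - \mu \eta^2/2}
= 2n \exp \Big( - \frac{\rho^2 k}{36\, n} \Big).
\end{equation}

\paragraph{Normalizing by the number of received coefficients}
Suppose that all eigenvalues of $S_\s$ lie in $J$. Then so does their average,
which is $\lambda = \frac1n \tr S_\s = |\s|/n$. In particular
$\lambda \ge 2\mu/3 > 0$, and
$$
\| \id - R_\s \| = \frac{\| \lambda\, \id - S_\s \|}{\lambda}
\le \frac{2 \eta \mu}{2\mu/3} = \rho .
$$
Together with \eqref{tail}, this proves \eqref{explicit}.

\paragraph{The subgaussian form}
If $t^2 < e$, then \eqref{subgaussian} is trivial because $e^e < 16$.
Otherwise $1/\e^2 > t^2 \ge e$, so for $\rho = \e t < 1$ the assumption on $k$
gives
$$
\frac{\rho^2 k}{36\, n} \ge t^2 \log (n/\e^2) \ge t^2 (1 + \log n)
\ge t^2 + \log n .
$$
The right side of \eqref{explicit} is then at most $2 e^{-t^2}$, which proves
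\eqref{subgaussian} and the theorem.
\qed

\remark Estimate \eqref{mgf} is the same bound that Lieb's theorem gives in the
proof of the matrix Chernoff inequality \cite{T1}, and it cannot be improved
uniformly in $m$. Indeed, for an orthonormal basis repeated $r$ times,
$\Phi(\theta) = n \big( 1 + \frac{\mu}{r} (e^\theta - 1) \big)^r$, which tends
to the right side of \eqref{mgf} as $r \to \infty$.

\end{document}
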